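# Which Equilibria Survive Side Contracting?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players simultaneously promise each other outcome-contingent payments and then play a finite game. Jackson and Wilkie (2005) characterized the Nash equilibria that survive when contracts are chosen deterministically, and found that even efficient strict equilibria can be destroyed. We solve the problem for strict equilibria when players may mix over contracts. A strict equilibrium survives if and only if no unilateral change of action raises the sum of payoffs. In particular, every efficient strict equilibrium survives. If incentives at the contracting stage are relaxed by an arbitrarily small amount, every pure equilibrium survives. Mixing does not, however, enlarge the set of symmetric prisoner's dilemmas in which full cooperation can be sustained.

## 1 Introduction

Parties who affect one another can often make binding promises of payment before they act. Since Coase (1960), such promises have been regarded as a remedy for externalities. Jackson and Wilkie (2005) showed that with two players they can instead be the source of the problem. A player can use a promise to tie her own hands, and the temptation to do so can destroy an efficient equilibrium of the original game. Specifically, an equilibrium survives if and only if it gives each player her *solo payoff*, which is what she could secure if she alone were allowed to make promises.

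The necessity of this condition rests on cancellation. A player can promise to hand back whatever her opponent has promised her, and then add any promise she likes. But to cancel a contract one has to know it. The characterization therefore covers only equilibria in which contracts are chosen deterministically, and in games as simple as the battle of the sexes there are no such equilibria. To our knowledge, the question of which equilibria survive when players may mix over contracts has remained open. We answer it for all strict equilibria of all finite two-player games.

An example conveys why mixing matters. Two firms choose between two standards. If they agree, the firm whose standard is adopted earns 2 and the other earns 1. Otherwise both earn 0. A firm that alone makes promises can impose its standard by undertaking to pay a fine for adopting its rival's. Both solo payoffs are thus at least 2, although only 3 is available. Now suppose that the first firm promises to pay a randomly drawn sum if both adopt the second firm's standard. To obtain that outcome, the second firm must offer to refund the sum, and it must make this offer before learning the draw. A small refund is turned down and a large one is ruinous. With a suitable lottery every such attempt is unprofitable, and agreement on the first firm's standard survives.

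We keep the model of Jackson and Wilkie unchanged. There is one round of unilateral promises. Players cannot reject payments, burn money, or involve a third party. Contracts are public by the time actions are chosen.

Our main result is that a strict Nash equilibrium survives if and only if it is *locally efficient*, meaning that neither player can raise total surplus by changing her own action. Solo payoffs, and the division of the surplus more generally, play no role. The result holds in exact subgame perfect equilibrium and requires no genericity assumption. Finite lotteries suffice when unilateral changes strictly lower the surplus, whereas ties can make unbounded promises necessary.

We then look beyond strict equilibria. Every pure Nash equilibrium survives in approximate equilibrium. We also derive a bound on payoffs that holds whenever an outcome is played with certainty, and use it to show that mixing does not help to sustain cooperation in the prisoner's dilemma. So the failure of side contracting to create efficiency is robust to mixing, while its power to destroy efficient strict equilibria is not.

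Our paper is part of a literature on voluntary transfers that includes Guttman (1978) and Varian (1994). Earlier responses to the two-player problem alter the environment. Jackson and Wilkie (2005) themselves show that with three or more players every pure equilibrium survives, because a fine owed to a third party cannot be refunded for free. Yamada (2003) and Ellingsen and Paltseva (2016) let players accept or reject offers. Geffner, Oesterheld and Conitzer (2025) use many rounds of capped promises, with money burning and unanimous consent to continue. These richer institutions can sustain outcomes that are not equilibria of the original game. Our contribution is to show that none of them is needed to preserve an efficient strict equilibrium.

A second literature concerns commitment itself. The use of self-imposed penalties goes back to Schelling (1960). In Bade, Haeringer and Renou (2009) and Renou (2009), players rule out actions directly and an opponent cannot restore them. Here an opponent can always restore them, and must be deterred from trying. Finally, Geffner (2026) studies lotteries over payment schemes in sender–receiver games. There the lottery is announced and its realization stays private during play. Ours is an ordinary mixed strategy whose realization is observed before play.

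## 2 The Model

### 2.1 Setup

Player 1 (she) and player 2 (he) have finite action sets $X$ and $Y$ and payoff functions $u,v:X\times Y\to\mathbb R$. We call this the *base game*. A *contract* is a function $X\times Y\to[0,\infty)$, stating what its author pays the other player at each outcome.

In period 1, the players simultaneously choose contracts, $s$ for player 1 and $t$ for player 2. In period 2, they observe both contracts and play the game $\Gamma(s,t)$ with payoffs
$$u-s+t\qquad\text{and}\qquad v+s-t.$$

An *equilibrium* consists of lotteries $\mu$ and $\nu$ over the two players' contracts, and a Borel map assigning to every pair $(s,t)$ a possibly mixed Nash equilibrium of $\Gamma(s,t)$. We require that the resulting payoffs be integrable and that no player have a contract yielding a higher expected payoff. The expected payoff from a deviation is well defined, since a fixed contract bounds its author's payoff from below.

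In an *$\varepsilon$-equilibrium*, deviations in period 1 may gain up to $\varepsilon$. Play in period 2 must still be an exact Nash equilibrium.

### 2.2 Definitions and Notation

The *surplus* is $S:=u+v$. An outcome $(a,c)\in X\times Y$ is *efficient* if it maximizes $S$. It is *locally efficient* if
$$S(x,c)\le S(a,c)\quad\text{and}\quad S(a,y)\le S(a,c)\qquad\text{for all }x\ne a,\ y\ne c. \tag{1}$$

An outcome is *supportable* if it is played with probability one in some equilibrium. A pure Nash equilibrium $(a,c)$ of the base game *survives* if it is played with probability one in an equilibrium with payoffs $u(a,c)$ and $v(a,c)$. It is *strict* if $a$ and $c$ are the unique best replies to each other.

### 2.3 Coordination Example

The example of the introduction has the following payoffs.

| | $c$ | $d$ |
|---|---|---|
| $a$ | $2,\ 1$ | $0,\ 0$ |
| $b$ | $0,\ 0$ | $1,\ 2$ |

Suppose that player 1 promises $M$ at $(b,d)$ and nothing elsewhere. Player 2 could commit to $d$ and guess $M$, but he would lose a fixed amount whenever he guessed badly.

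He also has a cheaper way to upset $(a,c)$: he can promise 3 at $(b,c)$. If $M=0$, then $b$ becomes dominant and he gains 1. If $M>1$, the continuation game has a unique Nash equilibrium, in which $b$ has probability $1/(M+6)$ and he loses only $4/(M+6)$.

Spreading out $M$ therefore makes success unlikely, but it also makes failure cheap. If $M$ is uniform on $N$ evenly spaced points, the expected gain from this deviation is of order $1/N$ and the expected loss is of order $(\log N)/N$. The loss prevails because the harmonic series diverges. Proposition 1 below extends this comparison to all deviations.

## 3 Preliminaries

Let $\underline v(s,t)$ be player 2's lowest Nash equilibrium payoff in $\Gamma(s,t)$.

**Definition 1.** An *$\varepsilon$-shield* for player 1 at $(a,c)$ is a lottery $\mu$ over countably many contracts such that

(a) $s(a,y)=0$ for all $y$ whenever $\mu(s)>0$;

(b) $\sum_s\mu(s)\,\underline v(s,t)\le v(a,c)+\varepsilon$ for every contract $t$.

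A *shield* is a $0$-shield. Shields for player 2 are defined symmetrically.

The next lemma allows us to treat the two players separately. It is proved in Appendix A.

**Lemma 1.** *Let $(a,c)$ be a Nash equilibrium of the base game and let $\varepsilon\ge0$. If both players have $\varepsilon$-shields at $(a,c)$, then these lotteries are part of an $\varepsilon$-equilibrium in which $(a,c)$ is played with certainty and no payment is made.*

The zero contract is a shield for player 1 exactly when $v(a,c)\ge\sup_t\underline v(0,t)$. This supremum is player 2's solo payoff. Lemma 1 thus contains the sufficiency half of the Jackson–Wilkie characterization. Like them, we follow a deviation with the continuation equilibrium that is worst for the deviator.

## 4 Strict Equilibria

We now characterize the strict equilibria that survive. Appendix B has the proofs. We begin with a necessary condition, which applies to any outcome.

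**Lemma 2.** *Every supportable outcome is locally efficient.*

To see why, suppose that $S(a,d)>S(a,c)$. Player 1 can commit to $a$ and offer a price for $d$. She does not know how much her opponent needs in order to switch, since this depends on his contract. But she can offer slightly more than the least he might need. She then gains when he accepts and loses almost nothing when he declines.

For strict equilibria, this is the only obstacle.

**Theorem 1.** *A strict Nash equilibrium of a finite two-player game survives if and only if it is locally efficient.*

Necessity is Lemma 2. For sufficiency we build a shield from the contracts
$$s_{z,M}(x,y):=\begin{cases}0&\text{if }x=a,\\ z&\text{if }x\ne a,\ y=c,\\ z+M&\text{if }x\ne a,\ y\ne c.\end{cases} \tag{2}$$
Player 1 pays a *fee* $z$ if she leaves $a$, and an additional *penalty* $M$ if player 2 also leaves $c$. Penalties are drawn from a coarse grid.

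Fix any contract of player 2. We first show that, at each fee, he can gain against at most one penalty on the grid. We then show that if he gains against $(z',M')$, he loses against every contract with a lower fee $z$. His loss is at least proportional to $z'-z$ when $M\le M'$. When $M>M'$, our bound on the loss decays like $1/(M-M')$.

It remains to choose probabilities so that the gain at each fee is offset by the losses at the next lower fee. There can then be no lowest fee, so the gaps between fees shrink to zero, and yet the weights must have a finite sum. We achieve this by cycling through three distributions of penalties: a point mass at zero, a wide band of high penalties, and a wide band of lower ones.

In a generic game every pure equilibrium is strict, so Theorem 1 covers all pure equilibria of such a game. Since efficiency implies local efficiency, we also obtain the following.

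**Corollary 1.** *Every efficient strict Nash equilibrium survives.*

Much simpler lotteries suffice when there are no ties in (1).

**Proposition 1.** *Let $(a,c)$ be a strict Nash equilibrium at which all inequalities in (1) are strict. Then $(a,c)$ survives with each player mixing uniformly over finitely many contracts of the form "I pay $M$ if we both deviate from $(a,c)$."*

With ties, infinite lotteries may be unavoidable. Consider the textbook game of chicken.

| | $c$ | $d$ |
|---|---|---|
| $a$ | $1,\ -1$ | $-10,\ -10$ |
| $b$ | $0,\ 0$ | $-1,\ 1$ |

The strict equilibrium $(a,c)$ is efficient, so it survives. Note that $S(b,c)=S(a,c)$.

**Proposition 2.** *In this game, whenever an equilibrium yields $(a,c)$ with certainty and payoffs $(1,-1)$, the distribution of $s(b,d)$ has unbounded support.*

## 5 Beyond Strict Equilibria

The following example shows that strictness cannot be dropped from Theorem 1. The claims of this section are proved in Appendix C.

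**Example A.** *Let $X=\{a,b\}$ and $Y=\{c,d\}$. Let $u(a,c)=v(b,d)=1$, and let all other payoffs be zero. Then $(a,c)$ is an efficient Nash equilibrium that does not survive.*

Here player 2 loses nothing by committing to $d$. He can therefore try to buy the action $b$ at no risk.

### 5.1 Approximate Equilibria

The deviations behind Lemma 2 and Example A succeed with positive probability, but mixing can make that probability small. As a result, both strictness and local efficiency become dispensable once small gains are ignored.

**Theorem 2.** *Let $(a,c)$ be any pure Nash equilibrium of the base game. For every $\varepsilon>0$ there is an $\varepsilon$-equilibrium, with finitely supported lotteries, in which $(a,c)$ is played with certainty and no payment is made.*

There is no such result for deterministic contracts. By cancellation, a deterministic $\varepsilon$-equilibrium gives each player at least her solo payoff minus $\varepsilon$.

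### 5.2 Arbitrary Outcomes

A random penalty protects a player only if it can be widely dispersed. If $(a,c)$ is played with certainty, player 2's promises in column $c$ must be bounded, since otherwise player 1 would leave $a$ to collect them. A part of the solo payoff condition therefore persists.

**Theorem 3.** *Suppose that $(a,c)$ is played with certainty in an equilibrium with payoffs $(U,V)$. Then*
$$U\ge\max_x\Big[S(x,c)-\max_y v(x,y)\Big]\quad\text{and}\quad V\ge\max_y\Big[S(a,y)-\max_x u(x,y)\Big].$$

If $(a,c)$ is a Nash equilibrium of the base game, taking $x=a$ and $y=c$ in the outer maxima gives $U\ge u(a,c)$ and $V\ge v(a,c)$. Both hold with equality because $U+V=S(a,c)$. Hence a pure Nash equilibrium is supportable if and only if it survives.

## 6 Application

We apply the results to three familiar games.

Geffner, Oesterheld and Conitzer (2025) illustrate the harm done by one round of promises with an asymmetric game of chicken.

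| | Swerve | Straight |
|---|---|---|
| Swerve | $0,\ 0$ | $1,\ 2$ |
| Straight | $2,\ 0$ | $-10,\ -10$ |

The unique efficient outcome is (Swerve, Straight). It gives player 1 less than the payoff of 2 that she can secure by committing to Straight, so it does not survive with deterministic contracts. By Proposition 1, it survives with finite lotteries.

Mixing also preserves some inefficient equilibria. Consider a stag hunt in which hare yields 1, while stag yields 2 if both choose it and 0 otherwise. Solo payoffs are at least 2, so deterministic contracting eliminates (Hare, Hare). But that equilibrium is strict and locally efficient, so it survives with mixed contracts.

Finally, consider the prisoner's dilemma, with $g,\ell>0$.

| | $C$ | $D$ |
|---|---|---|
| $C$ | $1,\ 1$ | $-\ell,\ 1+g$ |
| $D$ | $1+g,\ -\ell$ | $0,\ 0$ |

**Proposition 3.** *Mutual cooperation is supportable if and only if $g\le\ell$, in which case deterministic contracts suffice. Mutual defection is supportable if and only if $1+g\le\ell$.*

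**Proof.** The second claim follows from Theorem 1 and Lemma 2.

If $(C,C)$ is supportable, Theorem 3 gives $U,V\ge1+g-\ell$. As $U+V=2$, we get $g\le\ell$.

Conversely, let $g\le\ell$, and let each player promise $g$ at the outcome where that player alone defects. Then $(C,C)$ is a Nash equilibrium of the continuation game. Consider any Nash equilibrium following a deviation by player 1. If she plays $C$ with positive probability, she gets at most $\max\{1,g-\ell\}=1$. If she plays $D$ with certainty, the surplus is at most 1 and player 2 can secure 0, so again she gets at most 1. Player 2 is symmetric. ∎

The contracts in this proof are the minimal transfers of Jackson and Wilkie (2005). What is new is that no lottery sustains cooperation when they fail to do so.

## 7 Conclusion

With deterministic contracts, an equilibrium survives only if each player already gets as much as she could extract by committing alone. With mixed contracts, a strict equilibrium survives exactly when no unilateral change of action offers gains from trade. Uncertainty about the size of a promise prevents its cancellation, a role previously assigned to third parties.

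We have not characterized the exact survival of non-strict or mixed equilibria of the base game, nor the full set of supportable outcomes. Whether the contracting game has an equilibrium for every finite base game is also left open.

## A Appendix of Section 3

**Proof of Lemma 1.** Let $\mathcal A_1$ and $\mathcal A_2$ be the countable sets of contracts used by the two $\varepsilon$-shields. If $s\in\mathcal A_1$ and $t\in\mathcal A_2$, then $s(a,\cdot)=0$ and $t(\cdot,c)=0$. So no payment is made at $(a,c)$, and a deviation to $x$ gives player 1
$$u(x,c)-s(x,c)\le u(a,c).$$
The same argument applies to player 2. Hence $(a,c)$ is a Nash equilibrium of $\Gamma(s,t)$, and we select it.

If $s\in\mathcal A_1$ and $t\notin\mathcal A_2$, select a Nash equilibrium that is worst for player 2. If $s\notin\mathcal A_1$, select one that is worst for player 1. These choices can be made Borel, because a semialgebraic correspondence with nonempty values has a semialgebraic selection (van den Dries, 1998, Chapter 6).

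Player 2 gets $v(a,c)$ from every contract in $\mathcal A_2$. By Definition 1(b), he gets at most $v(a,c)+\varepsilon$ from any other contract. Player 1 is symmetric. ∎

## B Appendix of Section 4

### B.1 Necessity

In the next two lemmas we fix an equilibrium with lotteries $(\mu,\nu)$ and payoffs $(U,V)$. Both lemmas have symmetric versions for player 2.

**Lemma B.1.** *Let $X'\subseteq X$ be nonempty and let $s:X'\times Y\to[0,\infty)$. Let $f$ be a bounded Borel function such that, for $\nu$-almost every $t$, player 1 gets at least $f(t)$ in every Nash equilibrium of the game induced by $(s,t)$ on $X'\times Y$. Then $U\ge\int f\,d\nu$.*

**Proof.** Extend $s$ to a contract $s^H$ that pays the integer $H$ in all rows outside $X'$. For each $t$, those rows are strictly dominated in $\Gamma(s^H,t)$ once $H$ is large. Every Nash equilibrium of $\Gamma(s^H,t)$ is then a Nash equilibrium of the game on $X'\times Y$.

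For all $H$ and $t$, player 1's continuation payoff is at least $\min_{X'\times Y}(u-s)$. No $s^H$ yields more than $U$ in expectation, so Fatou's lemma gives the result. ∎

**Lemma B.2.** *Suppose that $(a,c)$ is played with probability one. Then there are a contract $s^*$ and a set $T$ with $\nu(T)=1$ such that, for all $t\in T$, the outcome $(a,c)$ is a Nash equilibrium of $\Gamma(s^*,t)$ with payoffs $(U,V)$.*

**Proof.** By Fubini's theorem, $\nu$-almost every $t$ leads to $(a,c)$ almost surely and yields
$$V=v(a,c)+\int s(a,c)\,d\mu-t(a,c).$$
So $t(a,c)$ is almost surely constant, and likewise $s(a,c)$. Realized payoffs therefore equal $(U,V)$ almost surely. By Fubini's theorem again, $\mu$-almost every contract can serve as $s^*$. ∎

**Proof of Lemma 2.** Take $s^*$ and $T$ from Lemma B.2. By symmetry, it suffices to rule out $S(a,d)=S(a,c)+2\delta$ with $\delta>0$. For $t\in T$, let
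$$r(t):=V-\big[v(a,d)+s^*(a,d)-t(a,d)\big]\ge0,$$
and let $\underline r$ be the essential infimum of $r$.

Fix $\varepsilon>0$ and take $X'=\{a\}$. Let $s$ agree with $s^*$ on row $a$, except that it pays $\varepsilon$ more at $c$ and $\underline r+\delta+\varepsilon$ more at $d$. Player 2 then gets $V+\varepsilon$ from $c$, gets $V+\varepsilon+\underline r+\delta-r(t)$ from $d$, and gets at most $V$ from any other action. So he plays only $c$ or $d$, and he plays $d$ if $r(t)<\underline r+\delta$.

Player 1 gets $U-\varepsilon$ at $(a,c)$. At $(a,d)$ she almost surely gets at least $U+\delta-\varepsilon$. Lemma B.1 gives
$$U\ge U-\varepsilon+\delta\,\nu(r<\underline r+\delta).$$
The last probability is positive and independent of $\varepsilon$. This is a contradiction for small $\varepsilon$. ∎

### B.2 Continuation games

Let $(a,c)$ be a strict and locally efficient Nash equilibrium. Subtract a constant from $v$ so that $v(a,c)=0$. Choose $\gamma>0$ with $v(a,y)\le-\gamma$ for all $y\ne c$. Define
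$$I(x,y):=S(x,y)-S(a,y)-S(x,c)+S(a,c),$$
and set
$$B:=\max\{\gamma,\max|I|\},\qquad \eta:=\frac{\gamma}{2B},\qquad L:=\frac{4B}{\eta}.$$
These constants depend only on the base game and on $(a,c)$, and $\eta\le1/2$.

Throughout this subsection, fix a contract $t$ of player 2. For $z,M\ge0$, let
$$G_{z,M}(x,y):=u(x,y)-s_{z,M}(x,y)+t(x,y)-S(a,y).$$
We drop the subscripts when they are clear. In $\Gamma(s_{z,M},t)$, player 1's payoff is $G(x,y)+S(a,y)$, and player 2's payoff is
$$I(x,y)-G(x,y)+\big[S(x,c)-S(a,c)\big]. \tag{3}$$
A term that depends only on the opponent's action does not affect best replies. So $\Gamma(s_{z,M},t)$ has the same Nash equilibria as the game with payoffs $(G,\,I-G)$. By local efficiency, player 2's true payoff is at most $I-G$.

Extend all functions bilinearly to mixed actions $\alpha$ and $\beta$, and write $p=p(\alpha):=1-\alpha(a)$ and $q=q(\beta):=1-\beta(c)$. The function $I$ vanishes on row $a$ and on column $c$, and $G(a,y)=t(a,y)-v(a,y)$. Hence
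$$|I(\alpha,\beta)|\le Bpq,\qquad G(a,\beta)\ge\gamma q. \tag{4}$$
From (2),
$$G_{z',M'}(\alpha,\beta)=G_{z,M}(\alpha,\beta)-(z'-z)p-(M'-M)pq. \tag{5}$$

Let
$$w(z,M):=\min_\beta\max_x G_{z,M}(x,\beta).$$
By (4), $w\ge0$. Every Nash equilibrium $(\alpha,\beta)$ satisfies $G(\alpha,\beta)\ge w$.

Call $(z,M)$ *safe* if $\Gamma(s_{z,M},t)$ has a Nash equilibrium with $I(\alpha,\beta)\le\frac12G(\alpha,\beta)$, and *exposed* otherwise. Then (3) and (4) give
$$\underline v(s_{z,M},t)\le-\tfrac12w(z,M)+B\cdot\mathbf 1\{(z,M)\text{ is exposed}\}. \tag{6}$$

**Lemma B.3.** *Suppose that some $\hat\beta$ satisfies $(I-G_{z,M})(\alpha,\hat\beta)>0$ for every $\alpha$ with $p(\alpha)=\eta$. Then $(z,M)$ is safe.*

**Proof.** Restrict player 1 to the polytope $\{\alpha:p(\alpha)\le\eta\}$. Treating its vertices as actions, Nash's theorem gives an equilibrium $(\alpha,\beta)$ of the restricted game with payoffs $(G,I-G)$. Since $a$ is available to player 1, (4) yields
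$$G(\alpha,\beta)\ge G(a,\beta)\ge\gamma q=2B\eta q\ge2I(\alpha,\beta). \tag{7}$$
In particular, $(I-G)(\alpha,\beta)\le-\frac12G(\alpha,\beta)\le0$.

If $p(\alpha)=\eta$, then $\hat\beta$ would be a profitable deviation for player 2. So $p(\alpha)<\eta$. Thus $\alpha$ is a local, and hence global, maximizer of the linear function $G(\cdot,\beta)$ on the whole simplex. It follows that $(\alpha,\beta)$ is a Nash equilibrium of the unrestricted game, and (7) shows that $(z,M)$ is safe. ∎

**Lemma B.4.** *If $(z,M)$ is exposed and $M'\ge M+L$, then $(z,M')$ is safe. Hence, for each $z$, at most one of the pairs $(z,kL)$, $k=0,1,2,\dots$, is exposed.*

**Proof.** Let $(\alpha,\beta)$ be a Nash equilibrium at $(z,M)$, and let $q=q(\beta)$. Since $(z,M)$ is exposed,
$$0\le\max_xG_{z,M}(x,\beta)=G_{z,M}(\alpha,\beta)<2I(\alpha,\beta)\le2Bq.$$
In particular, $q>0$. For any $\alpha'$ with $p(\alpha')=\eta$, (4) and (5) give
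$$(I-G_{z,M'})(\alpha',\beta)\ge-Bq-2Bq+L\eta q=Bq>0.$$
Now apply Lemma B.3. ∎

**Lemma B.5.** *If $(z',k'L)$ is exposed and $0\le z<z'$, then for every $k\ge0$,*
$$w(z,kL)\ge\frac{\eta^2(z'-z)}{2\big(1+(k-k')^+\big)}.$$

**Proof.** Write $w=w(z,kL)$, and let $\hat\beta$ attain the minimum that defines it. By (4), $q(\hat\beta)\le w/\gamma$.

Take any $\alpha$ with $p(\alpha)=\eta$. Then $I(\alpha,\hat\beta)\ge-B\eta w/\gamma=-w/2$. Using (5) and the identity $L\eta/\gamma=2/\eta$, we also have
$$G_{z',k'L}(\alpha,\hat\beta)\le w-\eta(z'-z)+\frac2\eta(k-k')^+w.$$
As $3/2\le2/\eta$, it follows that
$$(I-G_{z',k'L})(\alpha,\hat\beta)\ge\eta(z'-z)-\frac2\eta\big(1+(k-k')^+\big)w.$$
The right-hand side does not depend on $\alpha$. If it were positive, $(z',k'L)$ would be safe by Lemma B.3. So it is at most zero, which is the claim. ∎

### B.3 The lotteries

**Proof of Theorem 1.** Necessity is Lemma 2. By Lemma 1 and symmetry, it remains to construct a shield for player 1.

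The lottery has levels $n=1,2,\dots$. Level $n$ consists of the contracts $s_{z_n,kL}$ with $k$ in a finite set $K_n$, and each of these contracts receives weight $m_n$. The levels come in blocks of three. For $j\ge1$, let
$$N_j:=2^{4j+1},\qquad A_j:=2^{-j(j-1)/2},$$
so that $A_{j+1}=2^{-j}A_j$. Block $j$ is given by the following table.

| $n$ | $K_n$ | $m_n$ | $\theta_n$ |
|---|---|---|---|
| $3j-2$ | $\{0\}$ | $A_j$ | $2^{-j}$ |
| $3j-1$ | $\{N_j,\dots,2N_j-1\}$ | $2^{j+1}A_j$ | $2^{-j}$ |
| $3j$ | $\{0,\dots,N_j-1\}$ | $2^{-2j}A_j$ | $2^{-j}$ |

The fees are
$$z_n:=\frac{4B}{\eta^2}\sum_{i\ge n}\theta_i.$$
They are finite and strictly decreasing. The total weight of block $j$ is
$$A_j\big(1+2^{5j+2}+2^{2j+1}\big)\le7\cdot2^{5j}A_j,$$
which is summable in $j$. So the weights can be normalized to a lottery $\mu$. This lottery does not depend on player 2's contract, and it satisfies Definition 1(a).

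We claim that
$$m_n\le\theta_n\,m_{n+1}\sum_{k\in K_{n+1}}\frac1{1+(k-k')^+}\qquad\text{for all }n\text{ and all }k'\in K_n. \tag{8}$$
There are three cases.

- If $n=3j-2$, the sum has $N_j$ terms, each at least $1/(2N_j)$. The right-hand side is at least $2^{-j}\cdot2^{j+1}A_j\cdot\frac12=m_n$.
- If $n=3j-1$, then $k<k'$ throughout and the sum equals $N_j$. The right-hand side is $2^{-j}\cdot2^{-2j}A_j\cdot2^{4j+1}=m_n$.
- If $n=3j$, the sum equals 1. The right-hand side is $2^{-j}A_{j+1}=m_n$.

Now fix any contract $t$, and let $E$ be the set of levels that contain an exposed pair. By Lemma B.4, each level in $E$ contains exactly one. Let
$$W_n:=\tfrac12\,m_n\sum_{k\in K_n}w(z_n,kL)\ge0.$$
Take $n\in E$, with exposed pair $(z_n,k'L)$. Since $z_n-z_{n+1}=4B\theta_n/\eta^2$, Lemma B.5 and (8) give
$$W_{n+1}\ge B\,\theta_n\,m_{n+1}\sum_{k\in K_{n+1}}\frac1{1+(k-k')^+}\ge Bm_n.$$
Summing (6) over all contracts, and using $\sum_n m_n<\infty$, we obtain
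$$\sum_n m_n\sum_{k\in K_n}\underline v(s_{z_n,kL},t)\ \le\ B\sum_{n\in E}m_n-\sum_nW_n\ \le\ 0.$$
As $v(a,c)=0$, Definition 1(b) holds with $\varepsilon=0$. So $\mu$ is a shield. ∎

**Proof of Proposition 1.** We keep the notation of Section B.2, and show that the uniform lottery over $s_{0,kL}$, $k=0,\dots,N-1$, is a shield when $N$ is large. Choose $\delta>0$ with $S(x,c)\le S(a,c)-\delta$ for all $x\ne a$. Let $\bar v:=\max v\ge0$.

Fix $t$. Whether $(a,c)$ is a Nash equilibrium of $\Gamma(s_{0,M},t)$ does not depend on $M$. If it is one, then $\underline v(s_{0,M},t)\le-t(a,c)\le0$ for every $M$. Suppose that it is not.

Take a safe pair $(0,M)$ and a Nash equilibrium $(\alpha,\beta)$ with $I(\alpha,\beta)\le\frac12G(\alpha,\beta)$. By (3), player 2's payoff $\pi$ in this equilibrium satisfies
$$\pi\le-\tfrac12G(\alpha,\beta)-\delta p\le-\delta p.$$
There are three cases.

- Suppose that $q=0$ and $a$ is not a best reply to $c$. Then $p=1$, so $\pi\le-\delta$.
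- Suppose that $q=0$ and $a$ is a best reply to $c$. Then $c$ is not a best reply to $a$. So for some $y\ne c$ we have $G(\alpha,\beta)=G(a,c)>G(a,y)\ge\gamma$, and $\pi\le-\gamma/2$.
- Suppose that $q>0$. Then some $y\ne c$ is a best reply to $\alpha$, so $\pi\le-(1-p)\gamma+p(\bar v+M)$. Combining this with $\pi\le-\delta p$ gives
$$\pi\le-\frac{\delta\gamma}{\delta+\gamma+\bar v+M}.$$

Hence there is $\kappa>0$, independent of $t$, such that $\underline v(s_{0,kL},t)\le-\kappa/(1+k)$ whenever $(0,kL)$ is safe. By Lemma B.4 and (6),
$$\sum_{k=0}^{N-1}\underline v(s_{0,kL},t)\le B+\kappa-\kappa\sum_{k=0}^{N-1}\frac1{1+k}.$$
The right-hand side is independent of $t$ and negative for large $N$. Lemma 1 and symmetry complete the proof. ∎

**Proof of Proposition 2.** Suppose that $s(b,d)<N$ almost surely, for some positive integer $N$. Let $\zeta$ be the essential infimum of $s(b,c)$, and fix $0<\varepsilon<1/N$. The event $F:=\{s(b,c)<\zeta+\varepsilon\}$ has positive probability. For some $k\in\{1,\dots,N\}$, the event
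$$F':=F\cap\{k-1\le s(b,d)<k\}$$
satisfies $\mu(F')\ge\mu(F)/N$.

Let player 2 promise $\zeta+1+\varepsilon$ at $(b,c)$, promise $k$ at $(b,d)$, and promise nothing in row $a$. By playing $c$, he almost surely secures $-1$ outside $F$ and $-1-\varepsilon$ on $F$.

On $F'$, action $b$ gives player 1 more than $1$ against $c$ and more than $-1$ against $d$, so it is strictly dominant. By playing $d$, player 2 then gets $1+s(b,d)-k\ge0$.

His expected payoff is therefore at least $-1+\mu(F')-\varepsilon\mu(F)>-1$, a contradiction. ∎

## C Appendix of Section 5

**Proof for Example A.** Suppose that $(a,c)$ survives, so that player 2 gets 0. Let
$$r(s):=\big(s(b,d)-s(a,d)\big)^+,$$
and let $\underline r$ be its essential infimum. Restrict player 2 to $\{d\}$, with $t(a,d)=0$ and $t(b,d)=\underline r+\frac12$.

He gets at least 0 at $(a,d)$. At $(b,d)$ he almost surely gets $1+s(b,d)-\underline r-\frac12\ge\frac12$. Player 1 strictly prefers $b$ whenever $r(s)<\underline r+\frac12$, which has positive probability. By the version of Lemma B.1 for player 2, his equilibrium payoff is positive, a contradiction. ∎

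**Proof of Theorem 2.** Normalize $v(a,c)=0$. Choose $R>0$ with $R\ge\max S-\min S$. Let $h:=4R^2/\varepsilon$, and let $N\ge2R/\varepsilon$ be an integer. We show that the uniform lottery over $s_{kh,0}$, $k=1,\dots,N$, is an $\varepsilon$-shield.

Fix $t$, and write $u_k$ and $v_k$ for the payoff functions of $\Gamma(s_{kh,0},t)$. In any Nash equilibrium $(\alpha,\beta)$ of this game, player 1 gets at least $u(a,\beta)$. Hence
$$v_k(\alpha,\beta)\le v(a,\beta)+S(\alpha,\beta)-S(a,\beta)\le R\,p(\alpha). \tag{9}$$

Suppose that two indices $k<k'$ have Nash equilibria $(\alpha,\beta)$ and $(\alpha',\beta')$, respectively, that each give player 2 more than $\varepsilon/2$. By (9), $h\,p(\alpha')>2R$. Moreover,
$$u_{k'}(\alpha',\beta)\le u_k(\alpha',\beta)-h\,p(\alpha')<u_k(\alpha,\beta)-2R.$$
Therefore
$$v_{k'}(\alpha',\beta)>S(\alpha',\beta)-S(\alpha,\beta)+v_k(\alpha,\beta)+2R>R.$$
But (9) gives $v_{k'}(\alpha',\beta')\le R$, so $\beta'$ is not a best reply to $\alpha'$. This is a contradiction.

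Thus $\underline v(s_{kh,0},t)\le\varepsilon/2$ for all but at most one $k$, and it is at most $R$ for every $k$. Its average is at most $\varepsilon/2+R/N\le\varepsilon$. Lemma 1 and symmetry complete the proof. ∎

**Proof of Theorem 3.** By symmetry, it suffices to prove the first inequality. Take $s^*$ and $T$ from Lemma B.2. Fix $x$, let $m:=\max_yv(x,y)$, and suppose that $S(x,c)-m=U+2\delta$ with $\delta>0$. For $t\in T$, let
$$r(t):=\max_y\big[v(x,y)-t(x,y)\big]-\big[v(x,c)-t(x,c)\big].$$
Then
$$0\le r(t)\le m-v(x,c)+t(x,c). \tag{10}$$
Since $a$ is a best reply to $c$ in $\Gamma(s^*,t)$, we have $t(x,c)\le U-u(x,c)+s^*(x,c)$. So $r$ has a finite essential supremum $\bar r$.

Fix $\varepsilon>0$ and take $X'=\{a,x\}$. In row $x$, let $s$ pay $\bar r+\varepsilon$ at $c$ and nothing elsewhere. If $x\ne a$, let $s$ agree with $s^*$ in row $a$, except that it pays $\varepsilon$ more at $c$. For almost every $t$, action $c$ is then strictly dominant for player 2 on $X'\times Y$.

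Player 1 gets at least $U-\varepsilon$ at $(a,c)$. This is immediate if $x\ne a$. If $x=a$, it holds because $c$ is a best reply to $a$ in $\Gamma(s^*,t)$ for all $t\in T$, which implies $\bar r\le s^*(a,c)$.

By (10), her payoff at $(x,c)$ is
$$u(x,c)+t(x,c)-\bar r-\varepsilon\ \ge\ U+2\delta-\big(\bar r-r(t)\big)-\varepsilon.$$
She obtains the larger of these two payoffs, so Lemma B.1 gives
$$U\ge U-\varepsilon+\delta\,\nu(r>\bar r-\delta).$$
The last probability is positive and independent of $\varepsilon$. This is a contradiction for small $\varepsilon$. ∎
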